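\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}_{g,1}}
\newcommand{\T}{\mathcal{T}_{g,1}}
\newcommand{\A}{\mathcal{A}_{g,1}}
\newcommand{\B}{\mathcal{B}_{g,1}}
\newcommand{\AB}{\mathcal{AB}_{g,1}}
\newcommand{\TA}{\mathcal{TA}_{g,1}}
\newcommand{\TAB}{\mathcal{TAB}_{g,1}}
\newcommand{\tree}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trace}{trace}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Homology $3$-spheres and the fourth Johnson subgroup]{A short proof of the parametrization of integral homology $3$-spheres by the fourth Johnson subgroup}
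\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Riba proved that two elements of the fourth Johnson subgroup define the same integral homology $3$-sphere if and only if, after stabilization, they are related by the fourth Johnson handlebody subgroups and a conjugation in the Goeritz group. We give a short proof of this theorem. Two bracket identities reduce the relevant trees of degree three to a single family, whose members are then separated by the trace of an automorphism of a free group. The proof uses neither finite type invariants nor any prior description of the image of the third Johnson homomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_{g,1}$ be the standard Heegaard surface of genus $g$ in $\mathbb{S}^3$, with a marked disk, and let $\M$ be the group of mapping classes that fix this disk. The \emph{Heegaard map} sends $\phi\in\M$ to the oriented $3$-manifold obtained by regluing the two handlebodies with $\phi$. Write $\A$ and $\B$ for the subgroups of classes that extend over one or the other handlebody, and $\AB=\A\cap\B$ for the Goeritz group. Up to stabilization, the fibres of the Heegaard map are the double cosets $\A\phi\B$ \cite{singer}.

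Let $\pi$ be the fundamental group of the complement of the marked disk, and let $\pi=\Gamma_1\pi\supset\Gamma_2\pi\supset\cdots$ be its lower central series. The $k$-th \emph{Johnson subgroup} $\M(k)$ is the kernel of the action of $\M$ on $\pi/\Gamma_{k+1}\pi$, so that $\M(1)$ is the Torelli group $\T$. We denote by $\A(k)$, $\B(k)$ and $\AB(k)$ the intersections of $\M(k)$ with $\A$, $\B$ and $\AB$, and we set $\TAB=\AB(1)$.

Morita \cite{mor} for $k=2$, Pitsch \cite{pitsch3} for $k=3$ and Faes \cite{faes2} for $k=4$ showed that the groups $\M(k)$ produce the whole set $\mathcal{S}^3_\Z$ of oriented integral homology $3$-spheres. Pitsch and Riba \cite{PR} showed that this fails for $k=5$. To describe the fibres inside $\M(k)$, call $\phi,\psi\in\M(k)$ equivalent when
\begin{equation}\label{eq:equiv}
\phi=\mu\,\xi_a\psi\xi_b\,\mu^{-1}\qquad\text{for some }\xi_a\in\A(k),\ \xi_b\in\B(k),\ \mu\in\AB .
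\end{equation}
The Heegaard map then induces a map on stable equivalence classes,
\begin{equation}\label{eq:heegaard}
\lim_{g\to\infty}\big(\A(k)\backslash\M(k)/\B(k)\big)_{\AB}\longrightarrow\mathcal{S}^3_\Z .
\end{equation}
It is bijective for $k=1$ by Pitsch \cite{pitsch} and for $k=2,3$ by Faes \cite{faes1}. The case $k=4$ was settled by Riba \cite{riba}, and the purpose of this note is to simplify his proof. The passage from $k=3$ to $k=4$ rests on the following property of the third Johnson homomorphism $\tau_3$.

\begin{proposition}[Riba]\label{prop:main}
For $g\geq 6$,
\[
\tau_3(\A(3))\cap\tau_3(\B(3))=\tau_3(\AB(3))=\tau_3(\Gamma_3\TAB).
\]
\end{proposition}

\begin{theorem}[Riba]\label{thm:main}
The map \eqref{eq:heegaard} is a bijection for $k=4$.
\end{theorem}

The proof of Proposition \ref{prop:main} in \cite{riba} starts from the result of Faes, Massuyeau and Sato \cite{FMS} that $\im\tau_3$ is generated by triple brackets, and examines these brackets according to their colors and their number of contractions. It then shows that an antisymmetric Lagrangian trace vanishes on the handlebody subgroup, by computing $GL_g(\Z)$-coinvariants and using the surgery formula for the second Ohtsuki invariant. More recently, Faes and Riba \cite{FR} identified $\im\tau_3$ with the kernel of Morita's trace. Their statements on the handlebody subgroups are deduced from \cite{riba}.

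We work instead with all trees of degree three, modulo the brackets that visibly come from the Goeritz group. In the two colorings that matter, every tree reduces to a combination of trees that we call wheels, and two identities (Lemma \ref{lem:relations}) give all the relations among wheels. That there are no further relations follows from a classical property of automorphisms of free groups, applied to $\pi$ and to the fundamental group of a handlebody. This replaces the case analysis, the coinvariants, the finite type invariants and the appeal to \cite{FMS}.

Several ingredients come from earlier work. Wheels are the trees used in \cite{FR} to split Morita's trace modulo the larger group $\im\tau_3$, and both \cite{riba} and \cite{FR} change labels by elementary matrices. Viewing a pair of dual labels as an extra edge goes back to Conant, Kassabov and Vogtmann \cite{CKV}. For trees with a single label $b$, our reduction amounts to the degree three case of a theorem of Satoh \cite{satoh}, made integral by Darn\'e \cite{darne}; it is reproved here together with the other coloring. The final deduction of Theorem \ref{thm:main} from Proposition \ref{prop:main} is that of \cite{riba}.

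\medskip
{\bf Plan of this paper.} Section 2 fixes notation and lists the results that we quote. Section 3 reduces trees to wheels. Section 4 introduces the traces and proves Proposition \ref{prop:main} and Theorem \ref{thm:main}.

\section{Preliminary results}

Throughout, $g\geq6$ and all modules are over $\Z$.

\subsection{The two Lagrangians}
The group $\pi$ has a free basis $\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g$ such that the normal closures of the $\alpha_i$ and of the $\beta_i$ are the kernels of the maps to the fundamental groups of the two handlebodies. The first kernel is preserved by $\A$ and the second by $\B$. The classes $a_i,b_i$ of $\alpha_i,\beta_i$ in $H=H_1(\pi)$ span Lagrangians $A$ and $B$ for the intersection form $\omega$, with $\omega(a_i,b_j)=\delta_{ij}$.

We call these $2g$ vectors \emph{letters}. The letters $a_i$ and $b_i$ have \emph{index} $i$ and are \emph{dual} to each other. The dual of $x$ is denoted by $x^*$, and $x\perp y$ means $y\neq x^*$.

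\subsection{The Tree Lie algebra}
Let $\mathcal{L}(H)$ be the free Lie ring on $H$, and let $D_k(H)$ be the module of its derivations of degree $k$ that kill $\sum_i[a_i,b_i]$. It is a submodule of $H\otimes\mathcal{L}_{k+1}(H)$, hence torsion-free.

View Lie monomials $P,Q$ as rooted planar binary trees, and let $(P,Q)$ be the tree obtained by joining their roots. Thus $(P,Q)=(Q,P)$ and $([P,Q],R)=(P,[Q,R])$. For each leaf $v$ of a tree $T$, with label $\ell_v$, we can write $T=(\ell_v,T_v)$. We identify a tree $T$ with $k+2$ leaves with the element
\[
h\longmapsto\sum_v\omega(\ell_v,h)\,T_v
\]
of $D_k(H)$. Trees are then multilinear and satisfy the AS and IHX relations, and their bracket is the sum over all contractions,
\begin{equation}\label{eq:bracket}
[S,T]=\sum_{u,v}\omega(\ell_u,\ell_v)\,(S_u,T_v),
\end{equation}
where $u$ runs over the leaves of $S$ and $v$ over those of $T$.

We use the notation
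\[
\tree{P_1,\dots,P_n}=(P_1,[P_2,[\dots,[P_{n-1},P_n]\dots]]).
\]
This tree changes sign when the first two or the last two entries are exchanged, and it is multiplied by $(-1)^n$ when the entries are reversed. The first two or the last two entries can be replaced by their bracket. For an interior entry, the IHX relation reads
\[
\tree{\dots,[P,Q],\dots}=\tree{\dots,P,Q,\dots}-\tree{\dots,Q,P,\dots}.
\]
Expanding the branches along the path between two leaves, we obtain the following rule.
\begin{itemize}
\item[$(*)$] A tree with two chosen leaves is an integer combination of trees $\tree{x_1,\dots,x_n}$ with the same labels, in which the chosen leaves are the first and the last entry.
\end{itemize}

Let $W(a^pb^q)$ be the submodule generated by the trees labelled by $p$ letters of $A$ and $q$ letters of $B$. For $k\neq l$, let $E_{kl}$ be the endomorphism of $H$ given by
\[
a_k\longmapsto a_l,\qquad b_l\longmapsto-b_k,
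\]
and by zero on the other letters. It is a symplectic derivation of degree $0$. It acts on a tree by the Leibniz rule on the labels, preserves each $W(a^pb^q)$, and is a derivation of the bracket \eqref{eq:bracket}.

\subsection{The Johnson homomorphisms}
Let $F$ be a free group of finite rank with abelianization $V$, and let $f$ be an automorphism acting trivially on $F/\Gamma_{k+1}F$. Then $\tau_k(f)$ is the derivation of $\mathcal{L}(V)$ that sends the class of $x\in F$ to the class of $f(x)x^{-1}$ in $\Gamma_{k+1}F/\Gamma_{k+2}F=\mathcal{L}_{k+1}(V)$. We quote four results, all of which predate \cite{riba}.
\begin{enumerate}[(Q1)]
\item The map $\tau_k:\M(k)\to D_k(H)$ is a homomorphism with kernel $\M(k+1)$, and these maps send commutators to brackets (Morita \cite{mor-ab}).
\item The module $D_3(H)$ is generated by trees (Levine \cite{lev1,lev2}). Hence it is the direct sum of the modules $W(a^pb^q)$ with $p+q=5$.
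\item $\tau_1(\TAB)=W(a^2b)\oplus W(ab^2)$ (Faes \cite[Sec.~6]{faes1}).
\item The map \eqref{eq:heegaard} is injective for $k=3$ (Faes \cite[Prop.~6.7]{faes1}) and surjective for $k=4$ (Faes \cite[Thm.~B]{faes2}).
\end{enumerate}
Set
\[
G_1=W(a^2b)\oplus W(ab^2),\qquad G_2=[G_1,G_1],\qquad G_3=[G_2,G_1].
\]
By (Q1) and (Q3),
\begin{equation}\label{eq:easy}
G_3=\tau_3(\Gamma_3\TAB)\subset\tau_3(\AB(3))\subset\tau_3(\A(3))\cap\tau_3(\B(3)).
\end{equation}
The module $G_3$ is stable under every $E_{kl}$, and it is the sum of its intersections with the $W(a^pb^q)$. We write $\equiv$ for congruence modulo $G_3$.

\section{Trees of degree three modulo the Goeritz brackets}

We abbreviate $\tree{a_i,P_1,\dots,P_r,b_i}$ to $w_i(P_1,\dots,P_r)$. A \emph{wheel} is a tree
\[
w_i(x,y,z)=\tree{a_i,x,y,z,b_i},
\]
where $x,y,z$ are letters whose indices differ from $i$, and $x\perp z$. Joining $a_i$ to $b_i$ turns it into a circle with three legs.

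\subsection{Lie brackets of trees}

\begin{lemma}\label{lem:deg2}
Let $x,y,z,u$ be letters, not all in the same Lagrangian, such that $x$ and $y$ are both orthogonal to $z$ and $u$. Then $\tree{x,y,z,u}\in G_2$.
\end{lemma}

\begin{proof}
For an index $l$ not used by these letters,
\[
\tree{x,y,z,u}=[\tree{x,y,a_l},\tree{b_l,z,u}]=-[\tree{x,y,b_l},\tree{a_l,z,u}].
\]
The first bracket has both factors in $G_1$ unless $x,y\in A$ or $z,u\in B$. The second has both factors in $G_1$ unless $x,y\in B$ or $z,u\in A$. Both exceptions occur only if the four letters lie in one Lagrangian.
\end{proof}

\begin{lemma}\label{lem:relations}
Let $i\neq j$, and let $x,y,z$ be letters whose indices differ from $i$ and $j$. Then
\begin{gather}
w_i(x,y,z)\equiv w_j(z,x,y)+\omega(y,z)\,w_i(x,b_j,a_j)\qquad\text{if $x\perp y$ and $x\perp z$},\label{eq:R1}\\
w_i([a_j,b_j],x)\equiv0\equiv w_i(x,[a_j,b_j]).\label{eq:R2}
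\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:deg2}, the two brackets computed below belong to $[G_2,G_1]=G_3$. In the first, we contract the leaves $a_i$, $b_j$ and $y$ of the left factor, in this order:
\[
[\tree{a_i,x,y,b_j},\tree{a_j,z,b_i}]=w_j(z,x,y)-w_i(x,y,z)+\omega(y,z)\tree{a_i,x,[b_i,a_j],b_j}.
\]
Since $[[b_i,a_j],b_j]=[b_j,[a_j,b_i]]$, the last tree is $w_i(x,b_j,a_j)$. This proves \eqref{eq:R1}.

In the second, $\{p,q\}=\{a_i,b_i\}$, and we contract the leaves $a_j$, $b_j$ and $q$:
\[
[\tree{a_j,b_j,x,q},\tree{p,a_j,b_j}]=\tree{p,a_j,b_j,x,q}-\tree{p,b_j,a_j,x,q}+\omega(q,p)\tree{a_j,b_j,x,a_j,b_j}.
\]
The last tree has the form $\tree{P,x,P}$. It equals its opposite by reversal, so it is zero in the torsion-free module $D_3(H)$. Hence $\tree{p,[a_j,b_j],x,q}\equiv0$, and the two choices of $(p,q)$ give \eqref{eq:R2}.
\end{proof}

\begin{lemma}\label{lem:wheels}
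Consider the class of a wheel $w_i(x,y,z)$ modulo $G_3$.
\begin{enumerate}[i)]
\item If $x,y,z\in A$, the class depends only on the word $xyz$ up to cyclic permutation.
\item If exactly two of $x,y,z$ are in $A$, the class depends only on the monomial $xyz\in S^3H$.
\end{enumerate}
In particular, in both cases it does not depend on $i$.
\end{lemma}

\begin{proof}
\textbf{No two of the letters are dual.} For any two admissible indices $i\neq j$, relation \eqref{eq:R1} gives
\[
w_i(x,y,z)\equiv w_j(z,x,y)\equiv w_i(y,z,x)\equiv w_j(x,y,z).
\]
So the class is independent of $i$ and cyclically invariant, which proves i). Suppose that the letters are $a_l$, $b_k$ and $z\in A$. Applying $E_{kl}$ to $w_i([a_k,b_k],z)\equiv0$ gives $w_i(a_l,b_k,z)\equiv w_i(b_k,a_l,z)$. The class is therefore invariant under all permutations of the letters.

\textbf{The letters are $a_k,b_k$ and $x=a_m$, with $m\neq k$.} By \eqref{eq:R2}, each such wheel is congruent to one of
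\[
u_i^k=w_i(x,b_k,a_k),\qquad v_i^k=w_i(b_k,a_k,x).
\]
We fix $x$, let $i,j,k$ be any three distinct indices other than $m$, and use the identity
\begin{equation}\label{eq:swap}
\tree{P,b_k,a_k,Q}=([P,b_k],[a_k,Q])=w_k(Q,P).
\end{equation}
By \eqref{eq:swap} and the previous case,
\[
\tree{a_i,x,b_k,a_k,b_j}=w_k(b_j,[a_i,x])=w_k(b_j,a_i,x)-w_k(b_j,x,a_i)\equiv0 .
\]
Applying $E_{ij}$ gives $u_j^k\equiv u_i^k$. Denote this common class by $u^k$. Relation \eqref{eq:R1} for the letters $x,a_k,b_k$ now reads $u^k\equiv w_j(b_k,x,a_k)+u^j$. Using \eqref{eq:swap} with the index $j$, we get
\[
v_k^j=w_j([x,b_k],a_k)=u_j^k-w_j(b_k,x,a_k)\equiv u^j .
\]
As $j$ and $k$ are arbitrary, all the wheels with letters $a_j,b_j,x$ have class $u^j$.

\textbf{The letters are $a_k,b_k,a_k$.} The only such wheels are the $w_i(a_k,b_k,a_k)$. To compare two indices $i$ and $j$, take $m\notin\{i,j,k\}$. Then
\[
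w_i(a_k,b_k,a_k)=E_{mk}\,w_i(a_m,b_k,a_k)+w_i(a_m,b_m,a_k),
\]
and by the previous case the class of the right-hand side is unchanged when $i$ is replaced by $j$.
\end{proof}

\subsection{The submodules $W(a^4b)$ and $W(a^3b^2)$}

\begin{proposition}\label{prop:generation}
Modulo $G_3$, each of the modules $W(a^4b)$ and $W(a^3b^2)$ is generated by the wheels that it contains.
\end{proposition}

\begin{proof}
Let $N$ be the module generated by $G_3$ and the wheels $w_i(x,y,z)$ with $x,z\in A$. By Lemma \ref{lem:wheels}, it contains all the wheels of $W(a^4b)$ and $W(a^3b^2)$. It is also stable under $E_{kl}$. Indeed, as $g\geq6$, the same lemma lets us assume that $i\neq k,l$, and then $E_{kl}\,w_i(x,y,z)$ is a signed sum of wheels of the same form.

It suffices to show that $N$ contains every tree $T$ of $W(a^4b)$ or $W(a^3b^2)$ that is labelled by letters.

\textbf{The labels are distinct, and each label $b_i$ occurs with its dual.} In $W(a^4b)$, rule $(*)$ applied to the leaves $a_i$ and $b_i$ writes $T$ as a combination of wheels. In $W(a^3b^2)$, the labels are two dual pairs and a letter $x$. By $(*)$ we may assume that $T=\tree{x,p,\dots}$. Apply $(*)$ again, treating $[x,p]$ as the first leaf and taking $p^*$ as the last. This writes $T$ as a combination of trees
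\[
\tree{x,p,q,q^*,p^*}=-\tree{p,x,q,q^*,p^*},
\]
which are wheels up to sign and reversal.

\textbf{The labels are distinct.} We induct on the number of labels $b_k$ that occur without their dual. If there is one, then some $a_l$ occurs without $b_l$, because there are more $a$'s than $b$'s. Let $T'$ be obtained from $T$ by changing $a_l$ into $a_k$. Then $T'\in N$ by induction, and $T=E_{kl}T'\in N$.

\textbf{Some label is repeated.} We use descending induction on the number of distinct labels. Suppose that $a_l$ is repeated. Take an index $k$ not used in $T$, and let $T'$ be obtained by changing one $a_l$ into $a_k$. Then
\[
T=E_{kl}T'+\sum T'',
\]
where $T''$ runs over the trees obtained from $T'$ by changing one $b_l$ into $b_k$. The trees $T'$ and $T''$ have more distinct labels than $T$, so $T\in N$. If $b_l$ is repeated, exchange the roles of the $a$'s and the $b$'s and use $-E_{lk}$.
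\end{proof}

\section{The image of the handlebody subgroups}

\subsection{Trace maps}
Let $V$ be a free module with basis $v_1,\dots,v_n$, and let $C(V)$ be the quotient of $V^{\otimes3}$ by cyclic permutations. It is free on the cyclic words of length three. For a derivation $d$ of degree $3$ of $\mathcal{L}(V)$, write $d(v_r)=\sum_s d_{rs}\otimes v_s$ in $V^{\otimes4}$, and set
\[
\Tr(d)=\sum_r d_{rr}\in C(V).
\]
The next lemma is known. It goes back to Bryant, Gupta, Levin and Mochizuki \cite{BGLM}; see \cite[Sec.~2]{darne}. We include a proof, which is the determinant argument of Morita \cite{mor-ab} and Faes \cite{faes3} with matrix coefficients.

\begin{lemma}\label{lem:trace}
If $f$ is an automorphism of a free group $F$ of finite rank that acts trivially on $F/\Gamma_4F$, then $\Tr(\tau_3(f))=0$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be a basis of $F$, let $d=\tau_3(f)$, and let $J=(\partial f(x_r)/\partial x_s)$ be the Fox Jacobian of $f$. Write $f$ as a product of Nielsen transformations. The chain rule then expresses $J$ as a product of elementary matrices and of monomial matrices with nonzero entries in $\pm F$.

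Given integer $3\times3$ matrices $X_1,\dots,X_n$, define $\rho:F\to GL_3(\Z[[t]])$ by $\rho(x_s)=I+tX_s$. The factorization of $J$ gives
\[
\det\rho(J)=\pm\prod_s\det(I+tX_s)^{e_s},
\]
with integers $e_s$ that do not depend on the matrices $X_s$. On the other hand, $f(x_r)=c_rx_r$, where $c_r\in\Gamma_4F$ has Magnus expansion $1+d(v_r)+\cdots$. Hence $\rho(J)=I+t^3\big(d_{rs}(X)\big)_{r,s}+O(t^4)$, and
\[
\det\rho(J)=1+t^3\Trace\Big(\sum_r d_{rr}(X)\Big)+O(t^4).
\]
Comparing the constant and linear terms shows that the sign is $+$ and that $\sum_se_s\Trace X_s=0$ for all $X$. So every $e_s$ is zero, the determinant is $1$, and $\Trace\big(\sum_r d_{rr}(X)\big)=0$ for all $X$.

Given $p,q,r$, take $X_s=\delta_{sp}e_{12}+\delta_{sq}e_{23}+\delta_{sr}e_{31}$, where the $e_{ij}$ are matrix units. A word of length three then has nonzero trace exactly when it is a rotation of $v_pv_qv_r$. The coefficient of this cyclic word in $\Tr(d)$ is therefore zero.
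\end{proof}

We use two versions of this trace on $D_3(H)$. The first is Morita's trace $\Tr_S(d)$, the image of $\Tr(d)$ in $S^3H$. It sends $W(a^pb^q)$ to the span of the monomials of bidegree $(p-1,q-1)$.

For the second, let $d_A$ be the derivation of $\mathcal{L}(A)$ obtained by restricting $d$ to $A$ and setting all the $b_i$ to zero, and put
\[
\Tr_A(d)=\Tr(d_A)\in C(A).
\]
It depends only on the component of $d$ in $W(a^4b)$. Up to sign, its projections to $S^3A$ and $\Lambda^3A$ are the Lagrangian traces of \cite{faes1} and \cite{riba} associated with $B$.

\begin{lemma}\label{lem:vanishing}
The map $\Tr_S$ vanishes on $\im\tau_3$. If $d\in\tau_3(\B(3))$, then $\Tr_A(d)=0$ and the component of $d$ in $W(a^5)$ is zero.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:trace} for $F=\pi$. Let $d=\tau_3(\xi)$ with $\xi\in\B(3)$, and let $F$ be the quotient of $\pi$ by the normal closure of the $\beta_i$. It is free on the $\alpha_i$, and $\xi$ induces an automorphism $f$ of $F$ that is trivial on $F/\Gamma_4F$. Since $\tau_3(f)=d_A$, Lemma \ref{lem:trace} gives $\Tr_A(d)=0$.

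Moreover, $\xi(\beta_i)\beta_i^{-1}$ is trivial in $F$, so the map $B\to\mathcal{L}_4(A)$ induced by $d$ is zero. This map is the component of $d$ in $W(a^5)$.
\end{proof}

\begin{lemma}\label{lem:values}
A wheel $w=w_i(x,y,z)$ satisfies $\Tr_S(w)=2xyz$. If $x,y,z\in A$, then also $\Tr_A(w)=zyx$.
\end{lemma}

\begin{proof}
We have $w(b_i)=[x,[y,[z,b_i]]]$ and $w(a_i)=[z,[y,[x,a_i]]]$, which contribute $xyz$ and $zyx$ to $\Tr(w)$. If $x,y,z\in A$, then $w(a_r)=0$ for $r\neq i$, and the second claim follows.

It remains to see that the leaves $x,y,z$ contribute nothing to $\Tr_S$. The projection $H^{\otimes4}\to S^3H\otimes H$ kills $[[p,q],[r,s]]$ and sends $[p,[q,[r,s]]]$ to $pqr\otimes s-pqs\otimes r$. Rooted at $y$, the wheel is $\pm[[a_i,x],[z,b_i]]$, which is killed. Rooted at $x$, it is $\pm[a_i,[y,[z,b_i]]]$, and both $z$ and $b_i$ are orthogonal to $x$. The leaf $z$ is treated in the same way.
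\end{proof}

\subsection{The intersection of the two images}

\begin{lemma}\label{lem:components}
If $d\in\tau_3(\B(3))$, then its components in $W(a^5)$, $W(a^4b)$ and $W(a^3b^2)$ belong to $G_3$. If $d\in\tau_3(\A(3))$, the same holds for its components in $W(b^5)$, $W(ab^4)$ and $W(a^2b^3)$.
\end{lemma}

\begin{proof}
Let $d\in\tau_3(\B(3))$, and let $d'$ and $d''$ be its components in $W(a^4b)$ and $W(a^3b^2)$. By Lemma \ref{lem:vanishing}, the component in $W(a^5)$ is zero, $\Tr_A(d')=0$ and $\Tr_S(d'')=0$. The same lemma and \eqref{eq:easy} show that both traces vanish on $G_3$.

By Proposition \ref{prop:generation} and Lemma \ref{lem:wheels}, $d'$ is congruent to an integer combination of wheels in which each cyclic word $xyz$ appears at most once. By Lemma \ref{lem:values}, these wheels have linearly independent images under $\Tr_A$. So all the coefficients vanish, and $d'\in G_3$.

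Likewise, $d''$ is congruent to an integer combination of wheels in which each monomial $xyz$ appears at most once. Their images $2xyz$ under $\Tr_S$ are linearly independent, so $d''\in G_3$.

The second statement is the first one for the symplectic basis $(b_i,-a_i)$, which exchanges $A$ and $B$ and defines the same module $G_3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:components}, all six components of an element of $\tau_3(\A(3))\cap\tau_3(\B(3))$ lie in $G_3$. Hence the inclusions in \eqref{eq:easy} are equalities.
\end{proof}

\begin{remark}
Two more brackets recover other known descriptions in degree three, which are not needed for Theorem \ref{thm:main}. Let $\TA=\A(1)$. By \cite[Lem.~2.5]{mor} we have $\tau_1(\TA)=G_1\oplus W(a^3)$, so $G_3^A=\tau_3(\Gamma_3\TA)$ is generated by the triple brackets of this module. For letters $x,y,z,u,v$ of $A$,
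\begin{align*}
[[\tree{x,y,a_i},\tree{b_i,z,a_i}],\tree{b_i,u,v}]&=\tree{x,y,z,u,v},\\
[\tree{b_i,x,y,b_j},\tree{a_j,z,a_i}]&=w_i(z,y,x)-w_j(z,x,y),
\end{align*}
where in each formula $i$ and $j$ are distinct indices not used by the other letters. So $W(a^5)\subset G_3^A$, and the class modulo $G_3^A$ of a wheel of $W(a^4b)$ depends only on its monomial. As in Lemma \ref{lem:components}, the components in $W(a^5)$, $W(a^4b)$ and $W(a^3b^2)$ of any element of $\Ker\Tr_S$ then lie in $G_3^A$.

Combined with Lemma \ref{lem:components}, this gives $\tau_3(\A(3))=\tau_3(\Gamma_3\TA)$, as in \cite{riba}. Combined with the symmetric statement, it gives $\im\tau_3=\tau_3(\Gamma_3\T)=\Ker\Tr_S$ for $g\geq6$, as in \cite{FMS,FR}.
\end{remark}

\subsection{The equivalence relation on the fourth Johnson subgroup}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map is well defined, because elements related by \eqref{eq:equiv} lie in the same double coset of $\A$ and $\B$. It is surjective by (Q4).

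Suppose that $\phi,\psi\in\M(4)$ define the same oriented homology sphere. By (Q4), after stabilizing to some genus $g\geq6$, we have $\phi=\mu\xi_a\psi\xi_b\mu^{-1}$ with $\xi_a\in\A(3)$, $\xi_b\in\B(3)$ and $\mu\in\AB$. Both $\psi$ and $\xi_a\psi\xi_b=\mu^{-1}\phi\mu$ lie in the kernel of $\tau_3$, so $\tau_3(\xi_a)=-\tau_3(\xi_b)$. By Proposition \ref{prop:main}, this element equals $\tau_3(\nu)$ for some $\nu\in\AB(3)$. Then $\nu^{-1}\xi_a\in\A(4)$ and $\xi_b\nu\in\B(4)$, and
\[
\phi=(\mu\nu)\,(\nu^{-1}\xi_a)\,\psi\,(\xi_b\nu)\,(\mu\nu)^{-1}.
\]
This is the relation \eqref{eq:equiv} for $k=4$, so the map is injective.
\end{proof}

\end{document}
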